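\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{\textbf{Optimal approximation of linear subspaces by algebraic subspaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
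\maketitle

\begin{abstract}
In 1967 Schmidt asked for the best exponent in Dirichlet's theorem for the $j$-th angle between a $d$-dimensional subspace of $\R^n$ and the rational subspaces of dimension $e$. The answer is known for the last angle. For the other angles the problem is open, and the expected answer is known to fail in $\R^4$. We allow the approximating subspaces to be defined over $\Qb$, and we find the optimal exponents in the theorems of Dirichlet, Sprind\v{z}uk and Roth for all $n,d,e,j$. Dirichlet's theorem holds with exactly the expected exponent. The exponent of a typical subspace is given by the Jacobi ensemble, and can be much larger. The optimal exponent in Roth's theorem is $(d-j+1)(e-j+1)+1$. The upper bounds apply in particular to rational approximations.
\end{abstract}

\section{Introduction}

The theorems of Dirichlet, Sprind\v{z}uk and Roth describe the rational approximations to an arbitrary point, to a typical point of a curve, and to an algebraic point. Schmidt \cite{Schmidt} proposed to replace points by linear subspaces. We first recall his setting, keeping close to the notation of \cite{Joseph} and \cite{Guillot}.

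Fix integers $d,e\geq1$ with $d+e\leq n$; the case $d+e>n$ reduces to this one by taking orthogonal complements. Throughout the paper,
$$r=\min(d,e),\qquad j\in\ii1r,\qquad k=n-d-e+j .$$
Let $A$ and $B$ be subspaces of the Hermitian space $\C^n$, of dimensions $d$ and $e$. The sines of their principal angles are
\begin{equation}\label{minmax}
\psi_i(A,B)=\min_{\substack{F\subset B\\ \dim F=i}}\ \max_{y\in F\setminus\{0\}}\frac{\mathrm{dist}(y,A)}{\|y\|},\qquad i\in\ii1r .
\end{equation}
A subspace of $\R^n$ is identified with its complex span. We call $B$ \emph{algebraic} if it is defined over a number field $K\subset\C$. We then write $B^\sigma$ for its conjugates, where $\sigma$ runs through the $D=[K:\Q]$ embeddings of $K$ in $\C$. If $v\in\bigwedge^eK^n$ is a Pl\"ucker vector of $B$ and $\mathfrak a$ is the fractional ideal generated by its coordinates, the absolute height of $B$ is
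\begin{equation}\label{height}
H(B)=\Big(\mathrm N(\mathfrak a)^{-1}\prod_\sigma\|v^\sigma\|\Big)^{1/D}.
\end{equation}
For rational $B$ this is the covolume of $B\cap\Z^n$.

A subspace $A\subset\R^n$ is \emph{$(e,j)$-irrational} if $\dim(A\cap B)<j$ for every rational $B$ of dimension $e$. Its exponent $\mu_n(A|e)_j$ is then the supremum of the $\mu$ for which $\psi_j(A,B)\leq H(B)^{-\mu}$ has infinitely many rational solutions. Schmidt's problem is to find the infimum of this exponent over $A$. There are about $H^n$ rational subspaces of height at most $H$, and the condition $\dim(A\cap B)\geq j$ has codimension $jk$. The expected answer is therefore $n/(jk)$.

For the last angle, $j=r$, this answer is correct. Schmidt proved it under a restriction on the dimensions, and de Saxc\'e \cite{Saxce} proved it in general. For $j<r$ there are bounds due to Schmidt, Moshchevitin \cite{Mosh} and Joseph \cite{Joseph,Joseph2}, and Guillot \cite{Guillot} has constructed subspaces for which many exponents take prescribed large values. However, the expected answer can be wrong: Joseph \cite{Joseph} showed that the infimum is $3$, and not $4$, when $(n,d,e,j)=(4,2,2,1)$. His example rests on a conic without rational points.

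This suggests working over $\Qb$, as Roy and Thunder \cite{RT} did for Siegel's lemma. For $Q\geq1$ and $B$ algebraic of dimension $e$, put
$$H_{A,Q}(B)=H(B)\prod_\sigma\prod_{i=1}^j\max\big(1,Q\,\psi_i(A,B^\sigma)\big)^{1/D}.$$
Our first result says that over $\Qb$ the expected exponent is the right one, in all dimensions and for all angles.

\begin{theo}\label{thDir}
There is a constant $C$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[(i)] For every $A\subset\R^n$ of dimension $d$ and every $Q\geq1$, some algebraic $B$ of dimension $e$ satisfies
$$H_{A,Q}(B)\leq C\,Q^{jk/n}.$$
\item[(ii)] For every $Q\geq1$ there is an $A$ such that $H_{A,Q}(B)\geq C^{-1}Q^{jk/n}$ for all algebraic $B$.
\item[(iii)] For every $A$ in a dense $G_\delta$ set and every $\eps>0$, there are arbitrarily large $Q$ such that $H_{A,Q}(B)\geq Q^{jk/n-\eps}$ for all algebraic $B$.
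\end{enumerate}
\end{theo}

For $j=r$, assertion (i) holds with $B$ rational, by Minkowski's second theorem. If $jk<n$, which includes the first angle in every dimension, it gives
$$\prod_\sigma\max\big(Q^{-1},\psi_j(A,B^\sigma)\big)^{1/D}\leq C\,H(B)^{-1}Q^{jk/n-1}\ll H(B)^{-n/(jk)}.$$
Joseph's example therefore shows that $B$ cannot always be taken rational.

For the last angle, almost every subspace witnesses the optimality of Dirichlet's theorem. We shall see that this fails for other angles, so that (ii) needs a special construction.

\begin{defi}
The \emph{absolute exponent} $\overline\mu_n(A|e)_j$ is the supremum of the $\mu$ for which there are algebraic subspaces $B$ of dimension $e$ and of arbitrarily large height with $\max_\sigma\psi_j(A,B^\sigma)\leq H(B)^{-\mu}$.
\end{defi}

Clearly $\mu_n(A|e)_j\leq\overline\mu_n(A|e)_j$. For $t\in\ii1r$, let $J_t$ be the probability measure on the simplex $0\leq x_1\leq\dots\leq x_t\leq1$ with density proportional to
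$$\prod_{i<l}(x_l-x_i)^2\prod_{i=1}^tx_i^{\,n-d-e}(1-x_i)^{d+e-2t}.$$
This is a Jacobi unitary ensemble. We set $\beta_j=\int(x_1+\dots+x_j)\,dJ_r$.

\begin{theo}\label{thGen}
Let $\mathcal M$ be a connected real analytic submanifold of the Grassmannian of $d$-dimensional subspaces of $\R^n$. If $\mathcal M$ is Zariski dense, then $\overline\mu_n(A|e)_j=1/\beta_j$ for almost every $A\in\mathcal M$.
\end{theo}

The manifold may be the whole Grassmannian or a transcendental curve. Some values of $1/\beta_j$ are compared below with the expected exponent.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & j=r & j=1,\ d+e=n & j=1,\ d=e=2\\ \hline
n/(jk) & \frac n{rk} & n & \frac n{n-3}\\
1/\beta_j & \frac n{rk} & de+1 & \frac n{n-3}\cdot\frac{2n-3}{2n-4}
\end{array}$$
The third result is a Roth theorem for every angle. Its exponent depends neither on $n$ nor on the degree of $A$.

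\begin{theo}\label{thRoth}
Put $\kappa=(d-j+1)(e-j+1)+1$. Let $A\subset\R^n$ be algebraic of dimension $d$, and let $\eps>0$. There is a $c>0$ such that
$$\max_\sigma\psi_j(A,B^\sigma)\geq c\,H(B)^{-\kappa-\eps}$$
for every algebraic $B$ of dimension $e$ with $\dim(A\cap B^\sigma)<j$ for all $\sigma$. For each $(n,d,e,j)$, this statement becomes false if $\kappa$ is replaced by a smaller number.
\end{theo}

For Schmidt's own exponents we obtain $\mu_n(A|e)_j\leq\kappa$ for every algebraic $(e,j)$-irrational $A$, and $\mu_n(A|e)_j\leq1/\beta_j$ almost everywhere on $\mathcal M$. We do not claim that these two bounds are sharp for rational approximations. Schmidt's problem over $\Q$ remains open for $j<r$, and we do not determine the infimum of $\overline\mu_n(A|e)_j$ over $A$ either.

Theorem~\ref{thGen} and the optimality in Theorem~\ref{thRoth} come from the next result, which treats all the angles together.

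\begin{theo}\label{thJoint}
Let $\tau_1\geq\dots\geq\tau_r\geq0$ be integers, let $\beta=\int\langle\tau,x\rangle\,dJ_r$ and let $\eps>0$. There is an integer $D_0$ such that the following holds for almost every $A\in\mathcal M$. It also holds when $A$ is the graph of a matrix whose entries are real algebraic numbers satisfying no non-zero rational polynomial of degree at most $D_0$. For all large $Q$:
\begin{enumerate}
\item[(i)] every algebraic $B$ with $\psi_i(A,B^\sigma)\leq Q^{-\tau_i}$ for all $i,\sigma$ satisfies $H(B)\geq Q^{\beta-\eps}$;
\item[(ii)] some algebraic $B$ with at most $D_0$ conjugates satisfies $H(B)\leq Q^{\beta+\eps}$ and $\psi_i(A,B^\sigma)\asymp Q^{-\tau_i}$ for all $i,\sigma$.
\end{enumerate}
\end{theo}

Section~\ref{secTools} collects known results on lattices and Chow forms, and Section~\ref{secPoly} relates the size of a polynomial on the Grassmannian to the angles. In Section~\ref{secDir} we prove Theorem~\ref{thDir}(i) by applying Zhang's inequality to a Schubert variety. The matching construction occupies Section~\ref{secOpt}. Theorems~\ref{thJoint} and~\ref{thGen} are proved in Section~\ref{secGen}, and Theorem~\ref{thRoth} in Section~\ref{secRoth}. Implied constants never depend on $Q$ or $B$.

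\section{Tools}\label{secTools}

Formula \eqref{minmax} shows that $\psi_i(A,B)$ is a $1$-Lipschitz function of the orthogonal projection onto $A$, and that
\begin{equation}\label{quasi}
\psi_i(gA,gB)\leq\|g\|\,\|g^{-1}\|\,\psi_i(A,B)\qquad\text{for }g\in\GL_n(\C).
\end{equation}
We use \eqref{height} to define the height of any algebraic point $y$ of a projective space. For a form $s$ of degree $m$, the quantity $|s(y)|$ is always computed on a representative of norm $1$. If $s$ has integer coefficients and $s(y)\neq0$, the product formula gives Liouville's inequality
\begin{equation}\label{liouville}
H(y)^m\prod_\sigma|s(y^\sigma)|^{1/D}\geq1 .
\end{equation}

\subsection{Weighted norms}

Let $\Lambda$ be a free $\Z$-module of rank $M$. Let $f_1,\dots,f_M$ be a basis of $\Lambda_\R$, with integer weights $c_1,\dots,c_M\geq0$ of mean $\bar c$. For $Q\geq1$ put
$$\Big\|\sum a_if_i\Big\|_Q=\max_i|a_i|\,Q^{-c_i}.$$
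Up to factors independent of $Q$, this norm depends only on the filtration $\FF^c=\mathrm{Span}(f_i:c_i\geq c)$. The \emph{weight} of a subspace $W\subset\Lambda_\R$ is
$$\mathrm{wt}(W)=\sum_{c\geq1}\dim(W\cap\FF^c).$$
An echelon basis shows that $\mathrm{wt}(W)$ is the least value of $\sum_{i\in I}c_i$ over the sets $I$ for which the Pl\"ucker coordinate of $W$ of index $I$, in the basis $(f_i)$, is non-zero.

We call the weighted basis \emph{balanced} if all successive minima of $\Lambda$ for $\|\cdot\|_Q$ are $Q^{-\bar c+o(1)}$. By Minkowski's second theorem, it suffices that the first minimum be at least $Q^{-\bar c-o(1)}$. The next lemma is a known form of the subspace theorem; see \cite{FW} and \cite{BdS}.

\begin{lem}\label{lemST}
Suppose that the $f_i$ have algebraic coordinates and that $\mathrm{wt}(W)\leq\bar c\dim W$ for every rational subspace $W$. Then the basis is balanced.
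\end{lem}

\begin{proof}
Otherwise, for some $\eta>0$, the inequality $\|s\|_Q\leq Q^{-\bar c-\eta}$ has non-zero solutions $s\in\Lambda$ for arbitrarily large $Q$. Let $W$ be a rational subspace of least dimension containing such solutions for arbitrarily large $Q$. Choose coordinates $(a_i)_{i\in I}$ on $W$ with $\sum_Ic_i\leq\bar c\dim W$. The solutions in $W$ satisfy $\prod_I|a_i(s)|\leq Q^{-\eta}$, and their norm is bounded by a power of $Q$. This is impossible if $\dim W=1$. If $\dim W\geq2$, Schmidt's subspace theorem \cite{SchmidtLN} puts those with $Q$ large in finitely many proper rational subspaces of $W$, which contradicts minimality.
\end{proof}

For manifolds we use the following consequence of \cite[Proposition 3.4 and Theorem 5.2]{KM}.

\begin{lem}[Kleinbock--Margulis]\label{lemKM}
Let $\mathcal V$ be a finite-dimensional space of real analytic functions on a connected open subset $U$ of a Euclidean space. Each point of $U$ is the centre of a ball $U_0$ for which there are $C_0,\alpha>0$ with the following property. Let $h:U\to\GL_M(\R)$ have all its minors in $\mathcal V$, and let $0<\delta\leq\rho\leq1/M$. If $\sup_{U_0}\|h\,\mathbf w\|\geq\rho$ for every non-zero exterior product $\mathbf w$ of vectors of $\Z^M$, then the set of $\xi\in U_0$ for which $h(\xi)\Z^M$ has a non-zero vector of norm less than $\delta$ has measure at most $C_0(\delta/\rho)^\alpha$.
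\end{lem}

\subsection{Chow forms}

Now let $\Lambda$ be the module of integer linear forms on $\C^M$. Let $V\subset\PP^{M-1}$ be a geometrically irreducible variety over $\Q$, of dimension $N$ and degree $\Delta$. Its Chow form $\Ch(s_0,\dots,s_N)$ is a primitive integer polynomial, of degree $\Delta$ in each linear form $s_l$, which vanishes exactly when the $s_l$ have a common zero on $V$.

Among the bases of the degree $p$ part of the coordinate ring of $V$ which consist of monomials in the $f_i$, let $p\,\gamma_p$ be the largest mean weight. Put $\gamma=\liminf\gamma_p$. Let $H_Q$ be the height obtained by using the norm $(\sum Q^{2c_i}|f_i(v)|^2)^{1/2}$ in \eqref{height}.

\begin{lem}\label{lemChow}
For all $Q\geq1$:
\begin{enumerate}
\item[(a)] $|\Ch(s_0,\dots,s_N)|\ll Q^{(N+1)\Delta\gamma}\prod_l\|s_l\|_Q^\Delta$;
\item[(b)] some $y\in V(\Qb)$ satisfies $H_Q(y)\ll Q^\gamma$.
\end{enumerate}
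The constants are uniform when $(f_i)$ ranges over a compact set of bases.
\end{lem}

\begin{proof}
Write $s_l=\sum a_{li}f_i$ and give $a_{li}$ the weight $c_i$. The Chow weight of $V$ is the largest weight of a monomial of $\Ch$ in these variables. It is at most $(N+1)\Delta\gamma$, by \cite[Proposition 2.11]{Mumford} or \cite[Theorem 4.1]{EF1}. This gives (a).

Equip $\mathcal O(1)$ with the Fubini--Study metric of the norm defining $H_Q$, and let $h(V)$ be the corresponding height of $V$. Zhang's inequality \cite[Theorem 5.2]{Zhang} gives $\inf_y\log H_Q(y)\leq h(V)/((N+1)\Delta)$. By \cite[Section 4.3]{BGS}, $h(V)$ is the logarithm of the supremum of $|\Ch|$ over linear forms of dual norm at most $1$, up to an error bounded in terms of $M$ and $\Delta$. The dual norm is comparable to $\|\cdot\|_Q$, so (b) follows from (a).
\end{proof}

\section{Polynomials on the Grassmannian}\label{secPoly}

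Let $X$ be the Grassmannian of $e$-dimensional subspaces of $\C^n$, with Pl\"ucker coordinates $p_I$. Let $R_m$ be the degree $m$ part of its coordinate ring, which is an irreducible representation of $\GL_n$. The monomials in the $p_I$ generate a lattice $\Lambda_m$ in the real points of $R_m$.

Put $A_0=\C^d\times\{0\}$ and $L=\GL_d\times\GL_{n-d}$, and let $L_c$ be the unitary subgroup of $L$. For $B\in X$, define angles $\theta_1\leq\dots\leq\theta_e$ by $\sin\theta_i=\psi_i(A_0,B)$ for $i\leq r$ and $\theta_i=\pi/2$ for $i>r$. Let $\XX_m$ be the set of integer tuples $0\leq x_1\leq\dots\leq x_r\leq m$. For $x\in\XX_m$ set
$$E_{m,x}(B)=\prod_{i=1}^r(\sin\theta_i)^{x_i}(\cos\theta_i)^{m-x_i}.$$
To $x$ we attach the partitions $\lambda=(m-x_1,\dots,m-x_r)$ and $\nu=(m,\dots,m,x_r,\dots,x_1)$, where $m$ is repeated $e-r$ times. We write $S_\lambda$ for Schur functors, and refer to \cite{FH} for the representation theory used below.

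\begin{lem}\label{lemEval}
There is a decomposition $R_m=\bigoplus_{x\in\XX_m}R_{m,x}$, defined over $\Q$, in which $R_{m,x}$ is the irreducible $L$-module dual to $S_\lambda\C^d\otimes S_\nu\C^{n-d}$. For $s=\sum s_x$ and $B\in X$,
$$|s_x(B)|\ll\|s_x\|\,E_{m,x}(B),\qquad\int_{L_c}|s(gB)|^2\,dg\asymp\sum_x\|s_x\|^2E_{m,x}(B)^2 .$$
Moreover the norm of evaluation at $B$ on $R_{m,x}$ is $\asymp E_{m,x}(B)$.
\end{lem}

\begin{proof}
The space $R_m$ consists of the polynomials in an $n\times e$ matrix which transform by $\det^m$ under $\GL_e$. Split the matrix into blocks $M_1$ and $M_2$ with $d$ and $n-d$ rows, and apply Cauchy's formula to each block. The character $\det^m$ occurs in $S_\lambda\C^e\otimes S_\nu\C^e$ exactly when $\nu_i=m-\lambda_{e+1-i}$ for all $i$, and it then occurs once. This gives the decomposition. The elements of $R_{m,x}$ are the linear forms in the vector
$$v_x=(S_\lambda M_1\otimes S_\nu M_2)\,\omega ,$$
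where $\omega$ spans this copy of $\det^m$. We can write $\omega=\sum\omega_\alpha\otimes\omega'_\alpha$ with orthonormal weight bases, where $\omega_\alpha$ has weight $\alpha$ and $\omega'_\alpha$ has weight $(m-\alpha_i)_i$.

Choose an orthonormal basis of $B$ such that $M_1^*M_1=\mathrm{diag}(\cos^2\theta_i)$ and $M_2^*M_2=\mathrm{diag}(\sin^2\theta_i)$. Then
$$\|v_x\|^2=\sum_\alpha\prod_{i=1}^e(\cos\theta_i)^{2\alpha_i}(\sin\theta_i)^{2(m-\alpha_i)},$$
where the weights of $S_\lambda\C^e$ are counted with multiplicity. Every $\alpha$ is dominated by $\lambda$ and the $\theta_i$ are non-decreasing, so the term $\alpha=\lambda$ is the largest. Thus $\|v_x\|\asymp E_{m,x}(B)$. The integral is given by Schur's orthogonality relations, since the $R_{m,x}$ are pairwise non-isomorphic.
\end{proof}

\begin{lem}\label{lemJacobi}
Let $t\in\ii1r$. Choose $x\in\XX_m$ with $x_{t+1}=\dots=x_r=m$, with probability proportional to $\dim R_{m,x}$. As $m\to\infty$, the law of $(x_1,\dots,x_t)/m$ tends to $J_t$.
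\end{lem}

\begin{proof}
By Weyl's formula, $\dim S_\lambda\C^d$ and $\dim S_\nu\C^{n-d}$ are polynomials in $m,x_1,\dots,x_t$. Up to positive constants, their leading homogeneous parts are
$$\prod_{i<l\leq t}(x_l-x_i)\prod_{i\leq t}(m-x_i)^{d-t}\quad\text{and}\quad\prod_{i<l\leq t}(x_l-x_i)\prod_{i\leq t}(m-x_i)^{e-t}x_i^{\,n-d-e}.$$
The lemma follows by taking Riemann sums.
\end{proof}

Let $\tau$ be as in Theorem~\ref{thJoint}. For $s\in R_m$ put $w(s)=\min\{\langle\tau,x\rangle:s_x\neq0\}$, with $w(0)=\infty$. Denote by $(\mathbf e_i)$ the canonical basis of $\C^n$. Let $v(z)$ be the exterior product of the vectors $\mathbf e_i+z^{\tau_i}\mathbf e_{d+i}$ for $i\leq r$ and $\mathbf e_{d+i}$ for $r<i\leq e$.

\begin{lem}\label{lemVal}
The order in $z$ of $s(g\,v(z))\in\C[L][z]$ is $w(s)$. Consequently $w(ss')=w(s)+w(s')$. The function $w$ is invariant under the stabilizer of $A_0$ in $\GL_n(\C)$.
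\end{lem}

\begin{proof}
For $0<z\leq1$ the subspace defined by $v(z)$ has $\tan\theta_i=z^{\tau_i}$. By Lemma~\ref{lemEval}, the mean of $|s(g\,v(z))|^2$ over $L_c$ is $\asymp z^{2w(s)}$. As $L_c$ is Zariski dense in $L$, the first assertion follows. The second holds because $\C[L]$ is a domain. If $p$ stabilizes $A_0$, then \eqref{quasi} and Lemma~\ref{lemEval} give $s(pg\,v(z))\ll z^{w(s)}$ for $g\in L_c$. Hence $w(s\circ p)\geq w(s)$, and the same applies to $p^{-1}$.
\end{proof}

In what follows, the graph of a real $(n-d)\times d$ matrix $Y$ is written $A=uA_0$, with $u=\left(\begin{smallmatrix}I&0\\Y&I\end{smallmatrix}\right)$.

\section{Proof of Theorem~\ref{thDir}(i)}\label{secDir}

After permuting the coordinates, we may assume that $A=uA_0$ and that the entries of $Y$ lie in $[-1,1]$. We look for $B$ in the Schubert variety
$$Z=\{B\in X:\ \dim(B\cap A_0^\perp)\geq e-j\}.$$
It is geometrically irreducible, defined over $\Q$, and stable under $L$ and $u$. It consists of the $B$ with $\theta_i=\pi/2$ for all $i>j$. Thus the angles which do not appear in $H_{A,Q}$ cannot be small on $Z$.

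We apply Lemma~\ref{lemChow} to $Z$ in the Pl\"ucker embedding, with the basis $f_I=p_I\circ u^{-1}$ and the weights $c_I=\#(I\cap\ii{d+1}n)$. Let $B\in Z$ have Pl\"ucker vector $v$, and let $\theta_i$ be the angles of $u^{-1}B\in Z$. The Cauchy--Binet formula and \eqref{quasi} give
$$\sum_IQ^{2c_I}|f_I(v)|^2=\|u^{-1}v\|^2\prod_{i=1}^e(\cos^2\theta_i+Q^2\sin^2\theta_i)\asymp\|v\|^2Q^{2(e-j)}\prod_{i=1}^j\max(1,Q\psi_i(A,B))^2 .$$
Hence $H_Q(B)\asymp Q^{e-j}H_{A,Q}(B)$ on $Z(\Qb)$, with constants depending only on $n$. By Lemma~\ref{lemChow}(b), it remains to prove the following.

\begin{claim}
For the variety $Z$ one has $\gamma=e-j+\int(x_1+\dots+x_j)\,dJ_j=e-j+jk/n$.
\end{claim}

\begin{proof}
Since $uZ=Z$, we may replace the $f_I$ by the $p_I$. By the integral formula of Lemma~\ref{lemEval}, the degree $m$ part of the coordinate ring of $Z$ is the sum of the $R_{m,x}$ with $x_{j+1}=\dots=x_r=m$. Such a summand is homogeneous for the weights, of weight $|\nu|=m(e-j)+x_1+\dots+x_j$. All monomial bases therefore have the same mean weight, and Lemma~\ref{lemJacobi} gives the first equality.

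The measure $J_j$ and the integer $k$ depend on $d$ and $e$ only through $d+e$. To compute the integral, we may thus replace $(d,e)$ by $(d+e-j,j)$. Then $Z=X$, and the weight of a monomial is the number of its $mj$ indices which lie among the last $k$ coordinates. The ring of $X$ is symmetric under permutations of the $n$ coordinates, so the mean weight is $mjk/n$.
\end{proof}

\section{Construction of subspaces attaining the Dirichlet exponent}\label{secOpt}

We now prove assertions (ii) and (iii) of Theorem~\ref{thDir}. Since $H_{A,Q}\geq1$, we may assume that $Q=z^{-n}$ with $0<z\leq1/2$. Until the last paragraph of this section, constants depend only on $n$.

\subsection{The subspace $A_z$}

Let $\zeta=\exp(2\pi\mathrm i/n)$. For a complex polynomial $P$ of degree less than $d$ and for $c\in\Z$, put $\alpha_c(P)=P(\zeta^c)$. Let $A_z$ be the image of the injective map
$$P\longmapsto a(P)=\Big(z^{n-c}\exp\big(-\pi\mathrm ic(d-1)/n\big)\,\alpha_c(P)\Big)_{1\leq c\leq n}.$$
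Complex conjugation exchanges the images of $T^l$ and $T^{d-1-l}$, so $A_z$ is real. As $z\to0$, it tends to the span of the last $d$ coordinate vectors.

Fix a $j$-dimensional space $F$ of such polynomials. On $F$ we consider the Hermitian forms
$$q=\sum_{c=1}^n|\alpha_c|^2,\qquad \omega_c=\sum_{i=0}^{j-1}|\alpha_{c-i}|^2,\qquad q_c=\sum_{i=-\infty}^cz^{2(n-i)}|\alpha_i|^2 .$$
The forms $q$ and $q_c$ are positive definite. Let $\pi_c$ be the projection of $\C^n$ onto the first $c$ coordinates. By periodicity,
\begin{equation}\label{period}
q_0=z^{2n}q_n,\qquad q_c=\|\pi_ca\|^2+q_0\quad\text{for }c\in\ii0n .
\end{equation}
The proof of the next claim is the folded Wronskian argument of Guruswami and Kopparty \cite{GK}.

\begin{claim}\label{clWr}
There is an $\eta>0$, independent of $F$, such that at most $j(d-j)$ of the $nj$ eigenvalues of $\omega_1,\dots,\omega_n$ relative to $q$ are smaller than $\eta$.
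\end{claim}

\begin{proof}
For a basis $P_1,\dots,P_j$ of $F$, let $W(T)=\det(P_l(\zeta^{-i}T))_{0\leq i<j,\,1\leq l\leq j}$. Take first a basis with distinct degrees. The leading coefficient of $W$ is then a non-zero multiple of a Vandermonde determinant in distinct powers of $\zeta$. So $W\neq0$ and $\deg W\leq jd-\binom{j+1}2$. A basis with distinct orders at $0$ shows that $T^{\binom j2}$ divides $W$. Hence $W$ has at most $j(d-j)$ non-zero roots, counted with multiplicity.

The order of $W$ at $\zeta^c$ is at least $\dim\ker\omega_c$, so at most $j(d-j)$ of the eigenvalues vanish. In increasing order, the eigenvalue of rank $j(d-j)+1$ is thus a positive continuous function of $F$, which ranges over a compact Grassmannian.
\end{proof}

If $h$ is a positive definite form and $\ell$ is a linear form, then
\begin{equation}\label{rankone}
\frac{\det h}{\det(h+|\ell|^2)}=\Big(1+\sup\frac{|\ell|^2}h\Big)^{-1}.
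\end{equation}
For a positive semi-definite form $h$ on $F$, set $g_c(h)=\det(q_{c-1}+h)/\det(q_c+h)$. By \eqref{rankone}, $g_c(h)$ is a non-decreasing function of $h$.

\begin{lem}\label{lemKey}
For every subset $I\subset\ii1n$ with $e$ elements, $\prod_{c\in\ii1n\setminus I}g_c(0)\ll z^{2jk}$.
\end{lem}

\begin{proof}
Let $h_c=z^{2(n-c+j)}q$. Since $|\alpha_c|^2\leq q$, formula \eqref{rankone} gives $g_c(h_c)\geq z^{2j}/2$. On the other hand, $q_0+h_1=z^{2n}(q_n+h_{n+1})$, so that
$$\prod_{c=1}^ng_c(h_c)=z^{2jn}\prod_{c=1}^n\frac{\det(q_c+h_{c+1})}{\det(q_c+h_c)}=z^{2jn}\prod_{c=1}^n\prod_\xi\frac{\xi+z^{2j-2}}{\xi+z^{2j}},$$
where $\xi$ runs through the eigenvalues of $z^{2(c-n)}q_c$ relative to $q$. Each fraction is at most $z^{-2}$. Moreover $z^{2(c-n)}q_c\geq z^{2j-2}\omega_c$. By Claim~\ref{clWr}, all but at most $j(d-j)$ of the fractions are therefore at most $1+1/\eta$. Consequently
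$$\prod_{c\notin I}g_c(0)\leq\prod_{c\notin I}g_c(h_c)\ll z^{2jn-2j(d-j)-2je}=z^{2jk}.$$
\end{proof}

\subsection{A bound for one Pl\"ucker coordinate}

For $B\in X$, let $I(B)$ be the set of the $e$ indices $c$ such that $\dim\pi_cB>\dim\pi_{c-1}B$.

\begin{prop}\label{propLocal}
For every complex subspace $B$ of dimension $e$,
$$0<|p_{I(B)}(B)|\ll z^{jk}\prod_{i=1}^j\max\big(1,Q\psi_i(A_z,B)\big).$$
\end{prop}

\begin{proof}
Write $I=I(B)$. For $c\notin I$, let $t_c$ be the least number such that $|y_c|\leq t_c\|\pi_{c-1}y\|$ for all $y\in B$. The coordinates with index in $I\cap\ii1c$ parametrize $\pi_cB$. Consider the determinant of the form $\|\pi_cy\|^2$ in these coordinates. When we pass from $c-1$ to $c$, it is unchanged if $c\in I$, and it is multiplied by $1+t_c^2$ otherwise, by \eqref{rankone}. For $c=n$ it equals $|p_I(B)|^{-2}$. Hence
$$|p_I(B)|^2=\prod_{c\notin I}(1+t_c^2)^{-1}.$$

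Choose $F$ so that $a(F)$ is spanned by the principal vectors of $A_z$ belonging to its $j$ smallest angles with $B$. Let $b(P)$ be the orthogonal projection of $a(P)$ onto $B$, and let $\rho=\|a-b\|^2$. The eigenvalues of $\rho$ relative to $\|a\|^2$ are the $\psi_i(A_z,B)^2$ for $i\leq j$.

By \eqref{period}, the form $q'_c=\|\pi_cb\|^2+q_0+\rho$ is within a factor $3$ of $q_c+\rho$. For $c\notin I$ we have $q'_c-q'_{c-1}=|b_c|^2\leq t_c^2q'_{c-1}$. Thus \eqref{rankone} gives
$$(1+t_c^2)^{-1}\leq\frac{\det q'_{c-1}}{\det q'_c}\ll g_c(\rho).$$
Each ratio $g_c(\rho)/g_c(0)$ is at least $1$, and $q_0\geq Q^{-2}\|a\|^2$. Therefore
$$\prod_{c\notin I}\frac{g_c(\rho)}{g_c(0)}\leq\prod_{c=1}^n\frac{g_c(\rho)}{g_c(0)}\leq\frac{\det(q_0+\rho)}{\det q_0}\leq\prod_{i=1}^j\big(1+Q^2\psi_i(A_z,B)^2\big).$$
Lemma~\ref{lemKey} completes the proof.
\end{proof}

\subsection{Conclusion}

All conjugates of an algebraic $B$ have the same set $I(B)$. Apply \eqref{liouville} to $p_{I(B)}$ and Proposition~\ref{propLocal} to each conjugate. We obtain $H_{A_z,Q}(B)\gg z^{-jk}=Q^{jk/n}$, which is (ii).

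For $\eps,Q_0>0$, let $\Omega$ be the set of $A$ for which some $Q\geq Q_0$ satisfies $H_{A,Q}(B)\geq Q^{jk/n-\eps}$ for all $B$. For fixed $g\in\GL_n(\Q)$ we have $H_{gA,Q}(gB)\asymp H_{A,Q}(B)$. Moving $A$ by at most $1/Q$ changes $H_{A,Q}$ by a factor at most $2^j$. So $gA_z$ is an interior point of $\Omega$ for all small $z$. As $g$ varies, the limits of the $gA_z$ are all the rational subspaces of dimension $d$. The interior of $\Omega$ is therefore dense, and Baire's theorem gives (iii). \qed

\section{Proofs of Theorems~\ref{thJoint} and~\ref{thGen}}\label{secGen}

Fix $\tau$ and put $N=\dim X$. Choose a rational basis $f_1^0,\dots,f_M^0$ of $R_m$ by concatenating bases of the $R_{m,x}$. For $A=uA_0$, we use the basis $f_i=f_i^0\circ u^{-1}$ with the weights $c_i=w(f_i^0)$. Write $m\beta^{(m)}$ for their mean. Lemma~\ref{lemJacobi} gives $\beta^{(m)}\to\beta$. We fix $m$ and $\eta>0$ such that
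\begin{equation}\label{choice}
N|\beta-\beta^{(m)}|+2N\eta<\eps .
\end{equation}
Almost every point of $\mathcal M$ is a graph, so it suffices to consider graphs.

\subsection{Successive minima}

The next proof uses the slope formalism of \cite{FW} and \cite{BdS}.

\begin{lem}\label{lemBal}
If $D_0$ is large enough, the basis $(f_i)$ is balanced for $\Lambda_m$ in both cases of Theorem~\ref{thJoint}.
\end{lem}

\begin{proof}
By Lemma~\ref{lemVal}, for any real $A=gA_0$ the filtration defined by $s\mapsto w(s\circ g)$ depends only on $A$. Let $\mathrm{wt}_A$ be the corresponding weight. For a real subspace $W\subset R_m$ put $\phi(W)=\min_A\mathrm{wt}_A(W)$. This minimum is attained on a Zariski open set of $A$. Choosing an $A$ which is generic for four subspaces at once, we get
$$\phi(W+W')+\phi(W\cap W')\geq\phi(W)+\phi(W').$$
The non-zero subspaces which maximize $\phi(W)/\dim W$ are thus closed under sums. Since $\phi$ is invariant under $\GL_n(\R)$, the largest of them is invariant, so it is the whole space. Hence $\phi(W)\leq m\beta^{(m)}\dim W$ for every real $W$.

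Let $\mathbf w$ be a Pl\"ucker vector of $W$. Its coordinates $\mathbf w_I$ in the basis $(f_i)$ are polynomials in $Y$, of degree at most some $D_0$ independent of $W$. We have shown that $\mathbf w_I$ is a non-zero polynomial for at least one $I$ with $\sum_Ic_i\leq m\beta^{(m)}\dim W$.

If $\mathbf w$ is rational, this polynomial has rational coefficients. In the algebraic case it therefore does not vanish at $Y$, and Lemma~\ref{lemST} applies.

In the case of $\mathcal M$, a non-zero polynomial cannot vanish on a ball $U_0\subset\mathcal M$. By compactness of the set of decomposable unit vectors, the maximum of $\sup_{U_0}|\mathbf w_I|$ over the above sets $I$ is $\gg\|\mathbf w\|$. We may thus apply Lemma~\ref{lemKM}, uniformly in $Q$, to the map $\sum a_if_i\mapsto(Q^{m\beta^{(m)}-c_i}a_i)_i$. For each $\delta>0$, the first minimum is smaller than $Q^{-m\beta^{(m)}-\delta}$ only on a subset of $U_0$ of measure $O(Q^{-\alpha\delta})$. We conclude by the Borel--Cantelli lemma along the powers of $2$.
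\end{proof}

For large $Q$, the lattice $\Lambda_m$ therefore contains a basis of $R_m$ made of forms $s$ with
\begin{equation}\label{short}
\|s\|_Q\leq Q^{-m\beta^{(m)}+\eta}.
\end{equation}
Let $B$ be as in Theorem~\ref{thJoint}(i). By \eqref{quasi} and Lemma~\ref{lemEval} we have $|f_i(B^\sigma)|\ll Q^{-c_i}$, so $|s(B^\sigma)|\ll\|s\|_Q$. One of the forms \eqref{short} is non-zero at $B$. Then \eqref{liouville} gives $H(B)\gg Q^{\beta^{(m)}-\eta}$, which proves (i).

\subsection{Construction of the approximations}

We obtain $B$ as a common zero of $N$ integer forms which are close to prescribed real forms. For $X=\PP^1$ this is the method of Davenport and Schmidt \cite{DS}, used for several conjugates by Roy and Waldschmidt \cite{RW}.

For $B\in X$ put $y_Q(B)=(Q^{c_i}f_i(B))_i\in\C^M$. By Lemma~\ref{lemEval}, the block of coordinates belonging to $x$ has norm $\asymp Q^{\langle\tau,x\rangle}E_{m,x}(u^{-1}B)$. Every element of $\XX_m$ is a sum of $m$ elements of $\XX_1$. Hence
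$$\|y_Q(B)\|\asymp E^m,\qquad\text{where }E=\max_{x\in\XX_1}Q^{\langle\tau,x\rangle}E_{1,x}(u^{-1}B).$$

\begin{claim}\label{clLimit}
There is an irreducible variety $X_0\subset\PP^{M-1}$, of dimension at most $N$ and contained in no coordinate hyperplane, which contains every limit of points $[y_Q(B_Q)]$ with $B_Q\in X$ and $Q\to\infty$.
\end{claim}

\begin{proof}
Consider the homomorphism $\C[y_1,\dots,y_M]\to\C[L][z,T]$ which sends $y_i$ to $T$ times the term of lowest order in $z$ of $f_i^0(g\,v(z))$. Its kernel is a homogeneous prime ideal containing no $y_i$. Let $X_0$ be its zero set. By Lemma~\ref{lemVal}, the kernel is spanned by the polynomials $G$ which are homogeneous of some degree $p$ and some weight $c$ and satisfy $w(G(f^0))>c$. The part of the quotient of degree $p$ and weight $c$ thus embeds in $\{w\geq c\}/\{w>c\}$, taken in $R_{mp}$. The degree $p$ part has dimension at most $\dim R_{mp}$, so $\dim X_0\leq N$. Finally, for such a $G$, Lemma~\ref{lemEval} gives
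$$|G(y_Q(B))|=Q^c|G(f)(B)|\ll Q^{-1}E^{mp}\ll Q^{-1}\|y_Q(B)\|^p .$$
\end{proof}

The set $X_0\cap\{y_1\cdots y_M=0\}$ has dimension less than $N$. Fix real linear forms $\ell_1,\dots,\ell_N$ with no common zero on it. Put $\delta=Q^{-m\beta^{(m)}+2\eta}$. Rounding coordinates in the basis \eqref{short}, we find $s_1,\dots,s_N\in\Lambda_m$ with
\begin{equation}\label{round}
\|s_l-\delta\,\ell_l\circ y_Q\|_Q\ll\delta\,Q^{-\eta}.
\end{equation}
Embed $X$ in $\PP^{M-1}$ by a basis of $\Lambda_m$. Let $\Delta$ be its degree and $\Ch$ its Chow form, and enlarge $D_0$ so that $D_0\geq\Delta$. Adding to each $s_l$ a combination of the forms \eqref{short} with coefficients in $\ii0\Delta$, we may assume that $\Ch(\,\cdot\,,s_1,\dots,s_N)$ is not identically zero. The common zeros of $s_1,\dots,s_N$ on $X$ then form a Galois-stable family $B_1,\dots,B_\Delta$, listed with multiplicities.

We first estimate the angles. For any common zero $B$, inequality \eqref{round} gives $|\ell_l(y_Q(B))|\ll Q^{-\eta}\|y_Q(B)\|$. By Claim~\ref{clLimit} and the choice of the $\ell_l$, no limit of such points $[y_Q(B)]$ has a zero coordinate. So for large $Q$ all coordinates of $y_Q(B)$ have the same order of magnitude. Compare the blocks of the tuples $(0,\dots,0,m,\dots,m)$ with $i-1$ and with $i$ zeros. This gives $Q^{\tau_i}\tan\theta_i\asymp1$ for the angles of $u^{-1}B$. Hence $\psi_i(A,B)\asymp Q^{-\tau_i}$ for every $i$ and every common zero $B$.

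We now estimate the heights. The integer polynomial $s_0\mapsto\Ch(s_0,s_1,\dots,s_N)$ is proportional to the product of the evaluations of $s_0$ at $B_1,\dots,B_\Delta$. By Gauss's lemma and Gelfond's inequality, $\prod_lH(B_l)^m$ is at most a constant times its largest coefficient. A monomial of weight $c$ in the $f_i^0$ has $w=c$, so $\gamma_p\leq m\beta^{(mp)}$ and $\gamma\leq m\beta$. Since $\|s_0\|_Q\leq\|s_0\|_1$ and $\|s_l\|_Q\ll\delta$ for $l\geq1$, Lemma~\ref{lemChow}(a) yields
$$\prod_{l=1}^\Delta H(B_l)^m\ll Q^{(N+1)\Delta m\beta}\,\delta^{N\Delta}.$$
One of the $B_l$ thus has height $\ll Q^{\beta+N(\beta-\beta^{(m)})+2N\eta}$. In view of \eqref{choice}, this proves Theorem~\ref{thJoint}(ii). \qed

\subsection{Computation of the exponents}

Take $\tau=(1,\dots,1,0,\dots,0)$ with $j$ ones, so that $\beta=\beta_j$, and let $\eps<\beta_j$. Assertion (i), applied with $Q=H(B)^\mu$, gives $\overline\mu_n(A|e)_j\leq1/(\beta_j-\eps)$. It also shows that the heights of the subspaces in (ii) tend to infinity, whence $\overline\mu_n(A|e)_j\geq1/(\beta_j+\eps)$. Letting $\eps$ tend to $0$ along a sequence proves Theorem~\ref{thGen}. \qed

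\medskip
We finally check the table of the introduction. The value $\beta_r=rk/n$ was found in Section~\ref{secDir}. If $d+e=n$, the density of $J_r$ is homogeneous of degree $de-r$ in the variables $1-x_i$. Hence $J_r(x_1>t)=(1-t)^{de}$ and $\beta_1=1/(de+1)$. If $d=e=2$, the variables $x_2$ and $x_1/x_2$ are independent, with beta laws of parameters $(2n-4,1)$ and $(n-3,3)$. So $\beta_1=\frac{2n-4}{2n-3}\cdot\frac{n-3}n$.

\section{Proof of Theorem~\ref{thRoth}}\label{secRoth}

\subsection{Approximation to a hyperplane section}

The next proposition is in substance due to Evertse and Ferretti \cite{EF2}. We include a proof, based on the filtration of Corvaja and Zannier \cite{CZ}.

\begin{prop}\label{propEF}
Let $V$ be a projective algebraic set over $\Q$ of dimension at most $N$. Let $\ell$ be a linear form with real algebraic coefficients, and let $\eps>0$. If no conjugate of $y\in V(\Qb)$ is a zero of $\ell$, then $\max_\sigma|\ell(y^\sigma)|\gg H(y)^{-N-1-\eps}$.
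\end{prop}

\begin{proof}
We use Noetherian induction, and may assume that $V$ is irreducible over $\Q$ and of positive dimension. If $\ell$ vanishes on a geometric component, every point has a conjugate on that component and there is nothing to prove. Otherwise $\ell$ is not a zero divisor in the real coordinate ring $S$ of $V$. The filtration $\FF^c=\ell^cS_{m-c}$ of $S_m$ then has mean weight
$$\frac1{\dim S_m}\sum_{c=1}^m\dim S_{m-c}\sim\frac m{\dim V+1}.$$
Fix $m$ for which this exceeds $m/(N+1+\eps)$. Let $W\subset S_m$ be a non-zero rational subspace which maximizes $\mathrm{wt}(W)/\dim W$. Lemma~\ref{lemST} applies to $W$ with the induced filtration. For large $Q$, it provides a basis of $W$ made of integer forms $s$ with $\|s\|_Q\leq Q^{-m/(N+1+\eps)}$.

Define $Q$ by $Q^{-1}=\max_\sigma|\ell(y^\sigma)|$. We may assume that $Q$ is large, and we have $|s(y^\sigma)|\ll\|s\|_Q$. If one of these forms is non-zero at $y$, then \eqref{liouville} gives $H(y)\gg Q^{1/(N+1+\eps)}$, as required. Otherwise $y$ lies in the zero set of $W$. This is a fixed proper closed subset of $V$, to which the induction hypothesis applies.
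\end{proof}

\subsection{Reduction to the first angle}

Put $d'=d-j+1$ and $e'=e-j+1$. Consider rational subspaces $G_0\subset G_1$ of $\C^n$ with $\dim G_0=k-1$ and $\dim G_1=n-j+1$. The quotient $G_1/G_0$ has dimension $d'+e'$, and we fix rational coordinates on it. Call a subspace $U$ \emph{transverse} if $U+G_1=\C^n$ and $U\cap G_0=\{0\}$. In that case, let $U'$ be the image of $U\cap G_1$ in $G_1/G_0$.

Let $\Omega\subset X$ be the Zariski open set of the $B$ which meet each of the finitely many conjugates of $A$ in dimension less than $j$. It contains the subspaces considered in the theorem. Given $B\in\Omega$, a generic $G_1$ meets each $A^\sigma\cap B$ trivially, and a generic $G_0$ is a complement in $G_1$ of each $(A^\sigma\cap G_1)\oplus(B\cap G_1)$. Rational flags are Zariski dense. So there is a rational flag for which $A$ and $B$ are transverse and $B'$ meets every conjugate of $A'$ trivially. These conditions are Zariski open in $B$, so finitely many flags suffice to cover $\Omega$. We fix one of them.

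The Pl\"ucker coordinates of $B'$ are rational linear forms in those of $B$, so $H(B')\ll H(B)$. Moreover
\begin{equation}\label{slice}
\psi_1(A',B')\ll\psi_j(A,B)
\end{equation}
for every transverse $B$. Indeed, by \eqref{minmax}, $B$ contains a unit vector $y\in G_1$ at distance at most $\psi_j(A,B)$ from $A$. Its distance to $A\cap G_1$ is $\ll\psi_j(A,B)$. The projection to $G_1/G_0$ is injective on $A\cap G_1$, so the image of $y$ has norm $\gg1$ when $\psi_j(A,B)$ is small. This gives \eqref{slice}.

Apply Proposition~\ref{propEF} to the Grassmannian of $e'$-dimensional subspaces of $G_1/G_0$, which has dimension $d'e'$. Take for $\ell$ the exterior product with a real algebraic Pl\"ucker vector of $A'$. It vanishes at no conjugate of $B'$, and $|\ell(B')|\ll\psi_1(A',B')$. Together with \eqref{slice} for each conjugate, this gives
$$\max_\sigma\psi_j(A,B^\sigma)\gg H(B')^{-d'e'-1-\eps}\gg H(B)^{-\kappa-\eps}.$$

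\subsection{Optimality}

Apply Theorem~\ref{thJoint} in $\R^{d'+e'}$, to the dimensions $d',e'$ and to $\tau=(1,0,\dots,0)$. Here $\beta=1/(d'e'+1)=1/\kappa$. For $A'$ take the graph of a matrix with entries $\alpha^{(D_0+1)^i}$, $0\leq i<d'e'$, where $\alpha$ is a real algebraic number of sufficiently large degree. For all large $Q$ we obtain an algebraic $B'$ with $H(B')\leq Q^{1/\kappa+\eps}$ and $\psi_1(A',B'^\sigma)\asymp Q^{-1}$ for all $\sigma$. Set
$$A=\R^{j-1}\times A'\times\{0\}^{k-1},\qquad B=\C^{j-1}\times B'\times\{0\}^{k-1}.$$
Then $H(B)=H(B')$, $\dim(A\cap B^\sigma)=j-1$ and $\psi_j(A,B^\sigma)\asymp Q^{-1}$. For this $A$, the inequality of Theorem~\ref{thRoth} fails with any exponent smaller than $(1/\kappa+\eps)^{-1}$ in place of $\kappa+\eps$. As $\eps$ is arbitrary, $\kappa$ is optimal. \qed

\begin{thebibliography}{99}
\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, Heights of projective varieties and positive Green forms, \emph{J. Amer. Math. Soc.} 7 (1994), 903--1027.
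\bibitem{BdS} E. Breuillard and N. de Saxc\'e, A subspace theorem for manifolds, \emph{J. Eur. Math. Soc.} 26 (2024), 4273--4313.
\bibitem{CZ} P. Corvaja and U. Zannier, On a general Thue's equation, \emph{Amer. J. Math.} 126 (2004), 1033--1055.
\bibitem{DS} H. Davenport and W. M. Schmidt, Approximation to real numbers by algebraic integers, \emph{Acta Arith.} 15 (1969), 393--416.
\bibitem{EF1} J.-H. Evertse and R. G. Ferretti, Diophantine inequalities on projective varieties, \emph{Int. Math. Res. Not.} (2002), no. 25, 1295--1330.
\bibitem{EF2} J.-H. Evertse and R. G. Ferretti, A generalization of the Subspace Theorem with polynomials of higher degree, in \emph{Diophantine Approximation}, Dev. Math. 16, Springer, 2008, 175--198.
\bibitem{FW} G. Faltings and G. W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} 116 (1994), 109--138.
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory}, Grad. Texts in Math. 129, Springer, 1991.
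\bibitem{Guillot} G. Guillot, Independence of the Diophantine exponents associated with linear subspaces, arXiv:2406.07082.
\bibitem{GK} V. Guruswami and S. Kopparty, Explicit subspace designs, \emph{Combinatorica} 36 (2016), 161--185.
\bibitem{Joseph} E. Joseph, On the approximation exponents for subspaces of $\R^n$, \emph{Mosc. J. Comb. Number Theory} 11 (2022), no. 1; arXiv:2106.04313.
\bibitem{Joseph2} E. Joseph, Upper bounds and spectrum for approximation exponents for subspaces of $\R^n$, \emph{J. Th\'eor. Nombres Bordeaux} 34 (2022), 827--850.
\bibitem{KM} D. Kleinbock and G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998), 339--360.
\bibitem{Mosh} N. Moshchevitin, \"Uber die Winkel zwischen Unterr\"aumen, \emph{Colloq. Math.} 162 (2020), 143--157.
\bibitem{Mumford} D. Mumford, Stability of projective varieties, \emph{Enseign. Math.} 23 (1977), 39--110.
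\bibitem{RT} D. Roy and J. L. Thunder, An absolute Siegel's lemma, \emph{J. Reine Angew. Math.} 476 (1996), 1--26.
\bibitem{RW} D. Roy and M. Waldschmidt, Diophantine approximation by conjugate algebraic integers, \emph{Compos. Math.} 140 (2004), 593--612.
\bibitem{Saxce} N. de Saxc\'e, Rational approximations to linear subspaces, \emph{Ann. of Math.} 203 (2026), no. 3.
\bibitem{Schmidt} W. M. Schmidt, On heights of algebraic subspaces and diophantine approximations, \emph{Ann. of Math.} 85 (1967), 430--472.
\bibitem{SchmidtLN} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.
\bibitem{Zhang} S. Zhang, Positive line bundles on arithmetic varieties, \emph{J. Amer. Math. Soc.} 8 (1995), 187--221.
\end{thebibliography}

\noindent Keywords: Diophantine approximation, principal angles, heights, Grassmannians.

\noindent MSC: Primary 11J13; Secondary 11G50, 11J83, 11J87.

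\end{document}
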